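\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Te}{T_{\rm eff}}

\begin{document}

\title{\bf Intermittency and effective temperature\\ in aging systems: exact bounds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In quenched polycarbonate the fluctuation dissipation theorem (FDT) was found to fail on time scales $\tau$ much shorter than the age $t_w$, together with an intermittent noise. We show that this association is a general law of Markov jump dynamics with detailed balance. If a system releases a free energy $Fk_BT$, a violation that persists around age $t_w$ requires the flatness of its noise excursions to be at least of order $(1-T/\Te)^2t_w/(F\tau)$. No transition rate enters, and the scaling is optimal. When the records containing bursts are discarded, the equilibrium fluctuation theorem holds at any field, with an explicit and optimal error. For a macroscopic sample of independent regions, the measured form $\Te/T\simeq1+\omega_0/\omega$ with $\omega_0\propto1/t_w$ is the extremal one. In Arrhenius landscapes a slow approach to the final temperature suffices to suppress the dissipation, whereas a slow crossing of the glass transition does not.
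\end{abstract}

\medskip
{\bf PACS:} 05.40.$-$a, 05.70.Ln, 64.70.Pf, 77.22.Gm.

\section{Introduction}

A glass keeps relaxing long after it has been cooled, and its noise need not be related to its response as in equilibrium. Their ratio defines an effective temperature $\Te$ \cite{CKP}. In the usual picture $\Te$ differs from the bath temperature $T$ only on time scales $\tau$ comparable to the age $t_w$. Buisson and Ciliberto \cite{BC}, continuing ref.~\cite{BCG}, found a different behaviour in polycarbonate. The violation was large even for $\tau\ll t_w$, and was close to
\begin{equation}
\Te=T\,[1+\omega_0(t_w)/\omega],\qquad \omega_0\propto 1/t_w \label{law}
\end{equation}
at their lowest temperature. It was carried by bursts, and it nearly vanished after slow cooling. Later work found non-Gaussian excess noise in an epoxy \cite{Lucchesi}, violations at the nanoscale in another polymer \cite{Oukris}, and no violation in slowly cooled glycerol \cite{Schindele}. It is therefore useful to know which of these features are independent of the material.

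The closest general result is that of Cugliandolo, Dean and Kurchan \cite{CDK}, who bounded the violation by the entropy production. Their bound contains a microscopic time $\tau_0$, and for logarithmic aging it guarantees the FDT for $\tau\ll\sqrt{\tau_0t_w}$. With $\tau_0=1$\,ps and $t_w=10^4$\,s this means $\tau\ll10^{-4}$\,s, outside the band of ref.~\cite{BC}. The Harada--Sasa equality \cite{HS} and the recent spectral inequalities \cite{Gu,ZL} concern steady states, and those of ref.~\cite{Gu} also contain kinetic constants. The relations of ref.~\cite{AE} cover relaxation, and bound responses by second moments of the noise. None of these results constrains intermittency. Its connection with aging rests on particular models \cite{CR,SJ} and on a hypothesis of partial equilibration \cite{CPR}.

Here we prove this connection for arbitrary Markov jump dynamics with detailed balance. We also obtain bounds on the dependence of $\Te$ on frequency, age and cooling history. The work is theoretical and contains no new data.

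Section 2 defines the model. Section 3 gives an exact formula for the violation and a bound on $\Te$. The main results, on intermittency, are in section 4. Section 5 treats the cooling history. Section 6 shows on two-level systems how sharp the bounds are, and section 7 compares them with experiment and states their limits.

\section{Theoretical setup}

The system has finitely many states $x$, with polarization $A(x)$. The bath reaches its final temperature at time $0$, and $t_w$ is counted from that instant. We set $k_BT=1$. Each allowed transition $e=\{x,y\}$ has a constant $c_e>0$ and a saddle with polarization $A_e$. In a field $h$ the rates are
\begin{equation}
w_h(x,y)=\frac{c_e}{\pi(x)}\,e^{h[A_e-A(x)]}, \label{rates}
\end{equation}
where $\pi$ is the Gibbs distribution. Any rates that obey detailed balance and are smooth in $h$ have this form to first order. We write $L$ for the zero-field generator acting on functions, and $p_s$ for the zero-field distribution at time $s$. The initial distribution $p_0>0$ is arbitrary.

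Orient each transition from $x$ to $y$. For a function $g$ put $\nabla g=g(y)-g(x)$ and $\bar g=[g(x)+g(y)]/2$. The two fluxes are $\alpha=p_s(x)w_0(x,y)$ and $\alpha'=p_s(y)w_0(y,x)$, and we put $j=\alpha-\alpha'$, $n=\alpha+\alpha'$. The entropy production rate satisfies
\begin{equation}
\sigma(s)=\sum_e j\ln\frac{\alpha}{\alpha'}\ \ge\ 2\sum_e\frac{j^2}{n}. \label{sigma}
\end{equation}
We define
\[
\Sigma=\int_{t_w}^{t_w+\tau}\sigma\,ds,\qquad F=\int_0^\infty\sigma\,ds .
\]
Thus $F$ is the free energy released during aging. In all the bounds, its integral may be stopped at the end of the last measurement.

A measurement uses a piecewise continuous window $f$ on $[t_w,t_w+\tau]$, for instance a constant or a tapered sinusoid. The running output and the final output are
\[
Z_s=\int_{t_w}^sf(r)\,dA(x_r),\qquad Y=Z_{t_w+\tau}.
\]
The noise, the response and their ratio are
\begin{equation}
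N=\av{Y^2},\qquad D=\partial_\epsilon\av{Y}_{h=\epsilon f}\big|_{\epsilon=0},\qquad X=\frac{T}{\Te}=\frac{2D}{N}.
\end{equation}
We assume $N>0$. The FDT states that $X=1$. For stationary signals this $\Te$ is the Nyquist temperature of ref.~\cite{BC}, averaged over frequency with weight $|\hat f(\omega)|^2$ times the real part of the admittance.

During a jump from $x$ through $e$ at time $s$, the output passes through the saddle value
\begin{equation}
b_s=Z_{s^-}+f(s)[A_e-A(x)]. \label{b}
\end{equation}
Let $R$ be the peak-to-peak excursion of the record, that is, the length of the smallest interval containing all $Z_s$ and all $b_s$. If each $A_e$ lies between $A(x)$ and $A(y)$, the $b_s$ can be ignored. We measure intermittency by the flatness
\begin{equation}
K=\av{R^4}/N^2 .
\end{equation}
It is the product of $\av{R^4}/\av{R^2}^2$ and the fourth power of the crest factor $(\av{R^2}/N)^{1/2}$. At a bounded crest factor, a large $K$ means rare records with exceptional excursions.

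\section{Response and noise}

Let $u_s(x)=\av{Y-Z_s\,|\,x_s=x}$ be the expected remaining output, and let $g_s=u_s+f(s)A$. The backward equation is $\partial_su=-Lg$, with $u=0$ at $t_w+\tau$. The process
\begin{equation}
M_s=Z_s+u_s(x_s) \label{M}
\end{equation}
is the expectation of $Y$ given the past. It is a martingale, and it jumps by $\nabla g$ in a transition $x\to y$. Time integrals without limits run over the window.

\begin{lemma}
The violation of the FDT is exactly
\begin{equation}
D-\frac N2=\int ds\sum_e j\,(fA_e-\bar g)\nabla g+\frac12\int ds\sum_x\dot p_s\,u_s^2. \label{id}
\end{equation}
\end{lemma}

\begin{proof}
The second moment of the martingale and first-order perturbation theory give the known representations (see ref.~\cite{AE})
\begin{align}
N&=\av{u_{t_w}^2}+\int ds\sum_e n(\nabla g)^2, \label{N}\\
D&=\int ds\,f\sum_e\big[\alpha(A_e-A(x))-\alpha'(A_e-A(y))\big]\nabla g. \label{D}
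\end{align}
The bracket equals $j(A_e-\bar A)+\frac n2\nabla A$. Since $f\nabla A=\nabla g-\nabla u$,
\[
D-\frac N2=\int ds\sum_e\Big[jf(A_e-\bar A)-\frac n2\nabla u\Big]\nabla g-\frac12\av{u_{t_w}^2}.
\]
Next, $\sum_xp\,u\,Lg=\sum_e(j\bar u-\frac n2\nabla u)\nabla g$. Integrating the time derivative of $\frac12\sum_xp\,u^2$ over the window therefore gives
\[
-\frac12\av{u_{t_w}^2}=\int ds\Big[\frac12\sum_x\dot p\,u^2-\sum_e\Big(j\bar u-\frac n2\nabla u\Big)\nabla g\Big].
\]
On substitution the terms containing $n$ cancel, and eq.~(\ref{id}) remains.
\end{proof}

Two known estimates control the terms of eq.~(\ref{id}). By eq.~(\ref{sigma}) and the Cauchy--Schwarz inequality, any function $\Phi_e(s)$ obeys, on any time interval,
\begin{equation}
\Big|\int\sum_ej\Phi\Big|^2\le\frac12\int\sigma\ \int\sum_en\Phi^2. \label{cs}
\end{equation}
Any function $G(x)$ obeys the speed limit \cite{KS,NH}
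\begin{equation}
\Big|\sum_x\dot p_sG\Big|\le\frac1s\sqrt{\frac F2\,\av{G(x_s)^2}}. \label{speed}
\end{equation}
To see this, put $G_r=e^{(s-r)L}G$. Then $\sum_x\dot p_sG=\sum_ej(r)\nabla G_r$ for every $r\in[0,s]$. Integrate over $r$, apply eq.~(\ref{cs}), and use the martingale bound $\int_0^s\sum_en(\nabla G_r)^2\le\av{G(x_s)^2}$.

We first apply these estimates to a macroscopic sample.

\begin{theorem}\label{tmacro}
Let the sample consist of any number of independent regions, each with zero mean polarization. Suppose that in each region all $A(x)$ and $A_e$ accessible from a given initial state lie in an interval of length $d$. Let $0\le f\le1$ be unimodal, and put $\kappa=\sup_s\av{(Y-Z_s)^2}/N$. Then, with all quantities referring to the whole sample,
\begin{equation}
\frac{(N-2D)^2}{2N}\le d^2\Big(\sqrt\Sigma+\frac{\tau}{2t_w}\sqrt{\kappa F}\Big)^2. \label{macro}
\end{equation}
\end{theorem}

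The means vanish if the two orientations of each region are equally likely. For $f=1$ and a stationary noise that grows with the lag, $\kappa=1$.

\begin{proof}
Consider one region, and write $f=\int_0^1\mathbf 1_{\{f>\lambda\}}d\lambda$. Each level set is an interval. Its contribution to $Y-Z_s$, or to $Y-Z_s+f(s)[A(x_s)-A_e]$, is zero or a difference of two polarizations. Hence $|u|\le d$ and $|\bar g-fA_e|\le d$.

For region $i$, eqs.~(\ref{cs}) and (\ref{N}) bound the first term of eq.~(\ref{id}) by $d\sqrt{N_i\Sigma_i/2}$. Eq.~(\ref{speed}) bounds the second term by
\[
\frac{d}{2t_w}\int ds\,\Big[\frac{F_i}2\av{(Y_i-Z_{i,s})^2}\Big]^{1/2}.
\]
Responses, second moments and entropy productions add over the regions. Summing with Cauchy--Schwarz gives
$|D-N/2|\le d\sqrt{N\Sigma/2}+(d\tau/2t_w)\sqrt{\kappa NF/2}$.
\end{proof}

Both sides of eq.~(\ref{macro}) are extensive. For $D>0$ it reads
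\begin{equation}
\frac{(\Te-T)^2}{T\,\Te}\le\frac{d^2}{D}\Big(\sqrt\Sigma+\frac{\tau}{2t_w}\sqrt{\kappa F}\Big)^2. \label{teff}
\end{equation}
Suppose that the dielectric loss is independent of frequency and age, as is nearly true at the lowest temperature of ref.~\cite{BC}. Then $D$ is constant for a smooth window of fixed shape, while $\Sigma\simeq\sigma\tau$. So a large $\Te$ can grow at most as $\sigma(t_w)/\omega$, apart from the last term. Section 5 completes this statement by bounding $\sigma(t_w)$.

\section{Statistics of the noise}

We now remove all assumptions on the size of the polarization. The statistics of the signal take their place.

\begin{theorem}\label{tflat}
For every system of section 2 and every window,
\begin{equation}
\Big|1-\frac T{\Te}\Big|\le\sqrt{\frac K2}\,\Big(3\sqrt\Sigma+\frac\tau{t_w}\sqrt F\Big). \label{flat}
\end{equation}
If a window of fixed shape is moved through all ages, then
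\begin{equation}
\int_\tau^\infty\frac{(1-T/\Te)^2}{K}\,dt_w\le8\,\tau F. \label{sum}
\end{equation}
\end{theorem}

\begin{proof}
At a jump let $m$ and $m'$ be the values of $M$ before and after. Eqs.~(\ref{b}) and (\ref{M}) give $fA_e-\bar g=b_s-(m+m')/2$, in either direction. Since $n$ is the mean rate of jumps through $e$,
\[
\int ds\sum_en(fA_e-\bar g)^2(\nabla g)^2=\Big\langle\sum_{\rm jumps}\Big(b_s-\frac{m+m'}2\Big)^2(m'-m)^2\Big\rangle .
\]
Lemma~\ref{lmart} of the appendix bounds this by $\frac94\av{R^4}$, whatever the number of jumps. By eq.~(\ref{cs}), the first term of eq.~(\ref{id}) is at most $\frac32\sqrt{\av{R^4}\Sigma/2}$ in modulus.

Because $|Y-Z_s|\le R$, Jensen's inequality gives $\av{u_s^4}\le\av{R^4}$. By eq.~(\ref{speed}), the second term is at most $(\tau/2t_w)\sqrt{\av{R^4}F/2}$. Division by $N/2$ gives eq.~(\ref{flat}).

Finally $\int_\tau^\infty\Sigma\,dt_w\le\tau F$ and $\int_\tau^\infty(\tau/t_w)^2dt_w=\tau$. Minkowski's inequality bounds the integral in eq.~(\ref{sum}) by $\frac12(3+1)^2\tau F$.
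\end{proof}

The sum rule has two direct consequences. If $|1-X|\ge\varepsilon$ at all ages in $[t,2t]$, with $t\ge\tau$, the harmonic mean of $K$ over those ages satisfies
\begin{equation}
K_{\rm harm}\ge\frac{\varepsilon^2}{8F}\,\frac t\tau. \label{growth}
\end{equation}
If instead $K\le K_0$ at all ages, the ages $t_w\ge\tau$ at which $|1-X|\ge\varepsilon$ have total length at most $8K_0F\tau/\varepsilon^2$. A noise of bounded flatness can violate the FDT only during a bounded number of windows, however slow the relaxation is.

It remains to show that the bursts carry the violation. Take $f=1$, and switch on a constant field $h$ of any strength at $t_w$, with the rates (\ref{rates}). The work is $W=hY$. Call a record \emph{quiet} if $|h|R\le\ell$. Let $P_\ell(w)$ be the probability that the record is quiet and $W=w$. In equilibrium $P_\ell(w)=e^wP_\ell(-w)$, which is the Bochkov--Kuzovlev relation \cite{BK}.

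\begin{theorem}\label{tquiet}
For all $h$, $\ell$, $\tau$ and $t_w$,
\begin{equation}
\sum_w\Big(\sqrt{P_\ell(w)}-\sqrt{e^wP_\ell(-w)}\Big)^2\le\frac12\,e^\ell\,\tau\,\sigma(t_w), \label{ft}
\end{equation}
where $\sigma(t_w)$ is the entropy production rate just before the field is applied.
\end{theorem}

\begin{proof}
Let $\phi=\sqrt{p_{t_w}/\pi}$. Subscripts $0$ and $1$ denote values at the beginning and the end of a record. Let $\Pi$ be the measure on records generated by $w_h$ from the unnormalized stationary weight $\pi e^{hA}$. It is invariant under time reversal. The actual probability measure is $\phi_0^2e^{-hA_0}\Pi$.

Let $\Omega_w$ be the set of quiet records with $W=w$. Time reversal maps it onto $\Omega_{-w}$, so
\[
P_\ell(w)=\int_{\Omega_w}\phi_0^2\,e^{-hA_0}d\Pi,\qquad
e^wP_\ell(-w)=\int_{\Omega_w}\phi_1^2\,e^{-hA_0}d\Pi .
\]
Let $U$ be the largest value of $hA$ on the record, saddles included. On a quiet record $U\le hA_0+\ell$. By the triangle inequality in $L^2$, the left side of eq.~(\ref{ft}) is at most
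\begin{equation}
e^\ell\int(\phi_1-\phi_0)^2e^{-U}d\Pi
=e^\ell\int_{-\infty}^\infty d\lambda\,e^{-\lambda}\int_{U\le\lambda}(\phi_1-\phi_0)^2d\Pi. \label{layer}
\end{equation}

Fix $\lambda$ and delete the transitions with $hA_e>\lambda$. The remaining generator $L_\lambda$ is still reversible for $\pi e^{hA}$. Its escape rates are no larger, so it gives at least the same weight to each record with $U\le\lambda$. With the scalar product of weight $\pi e^{hA}$, and using $1-e^{-z}\le z$, the inner integral is at most
\[
2\big(\phi,(1-e^{\tau L_\lambda})\phi\big)\le-2\tau(\phi,L_\lambda\phi)
=2\tau\sum_{e:\,hA_e\le\lambda}c_e\,e^{hA_e}(\nabla\phi)^2 .
\]
Integration against $e^{-\lambda}$ cancels the factor $e^{hA_e}$ exactly. Hence eq.~(\ref{layer}) is at most $2\tau e^\ell\sum_ec_e(\nabla\phi)^2$. To conclude, note that
$c_e(\nabla\phi)^2=(\sqrt\alpha-\sqrt{\alpha'})^2\le\frac14\,j\ln(\alpha/\alpha')$.
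\end{proof}

The idea that a small $\sigma$ implies approximate detailed balance is known; see for example ref.~\cite{LMRRW}. Eq.~(\ref{ft}) controls driven trajectories by the undriven $\sigma$, although the field may speed up some transitions by an arbitrary factor. For $\tau\sigma\ll1$ it gives a rigorous form of the equilibrium branch of the aging fluctuation relation of ref.~\cite{CPR}, without assuming partial equilibration. It says nothing about the branch governed by $\Te$.

We can now compute the temperature of the quiet records. Let $\av{\cdot}_\ell$ denote a sum with weight $P_\ell$, and let $X_\ell=2\av W_\ell/\av{W^2}_\ell$ be the finite-field ratio of response to noise. Then
\begin{equation}
|X_\ell-1|\le\frac{\ell^2}{12}+\sqrt{\frac{2e^\ell\tau\sigma}{\av{W^2}_\ell}}. \label{core}
\end{equation}
Indeed, symmetrizing in $w$ gives
\[
\av{W-W\tanh(W/2)}_\ell=\sum_w\frac{w\,[P_\ell(w)-e^wP_\ell(-w)]}{1+e^w}.
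\]
Factor the bracket as a difference of squares, and use
\[
\big(\sqrt{P_\ell(w)}+\sqrt{e^wP_\ell(-w)}\big)^2\le(1+e^w)[P_\ell(w)+P_\ell(-w)].
\]
Cauchy--Schwarz and eq.~(\ref{ft}) then bound the sum by $(\frac12e^\ell\tau\sigma\av{W^2}_\ell)^{1/2}$. Eq.~(\ref{core}) follows from $|w\tanh(w/2)-w^2/2|\le w^4/24$ and $|w|\le\ell$.

For example, let $0<\tau\sigma\le1$. Reject the records with $R>r$, and choose the field so that $\ell=|h|r=(\tau\sigma)^{1/6}$. Let $\zeta=\ell/\av{W^2}_\ell^{1/2}\ge1$ be the threshold in units of the retained r.m.s.\ signal. Eq.~(\ref{core}) becomes
\begin{equation}
|X_\ell-1|\le3\zeta\,(\tau\sigma)^{1/3}.
\end{equation}
Cutting the signal at any fixed multiple of its retained r.m.s.\ value thus restores the bath temperature as $\tau\sigma\to0$, however large $\Te$ was before the cut.

\section{Dependence on the cooling history}

Ref.~\cite{BC} closes by asking whether the noise is governed by the passage through the glass transition temperature $T_g$ or by the approach to the final temperature. We examine this for Arrhenius rates $\nu_e\exp(-\beta(s)[E_e-E(x)])$.

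Choose the origin of energy so that the wells satisfy $-E_m\le E(x)\le0$, and let $B$ be any lower bound on the saddle energies $E_e$. The system starts in equilibrium at $\beta_i$. The inverse temperature is continuous, piecewise smooth and nondecreasing, and equals $\beta_f$ for $s\ge0$. Put $\Lambda=(\beta_f-\beta_i)E_m$.

\begin{theorem}\label{tcool}
Take any instant $t_1\le0$ of the cooling, and define
\[
\delta=\beta_f-\beta(t_1),\qquad t_\delta=\int_{t_1}^0e^{B[\beta_f-\beta(s)]}ds .
\]
For any number of states and any prefactors $\nu_e$,
\begin{equation}
\sqrt{2\,t_w\,\sigma(t_w)}\le e^\Lambda\Big(\delta E_m+\Lambda\sqrt{\frac{t_w}{t_w+t_\delta}}\Big). \label{cool}
\end{equation}
\end{theorem}

\begin{proof}
As in the theory of simulated annealing \cite{Holley}, we follow the density relative to the instantaneous Boltzmann weight. Let $\mu=e^{-\beta E}/Z_i$, where $Z_i$ is the initial partition function, and let $\psi=p/\mu$. Then $\dot\psi=L_s\psi+\dot\beta E\psi$, with $\psi=1$ initially. The comparison principle gives $e^{-\Lambda}\le\psi\le1$, and hence $\sum_x\mu\le e^\Lambda$.

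Put $c_e=\nu_ee^{-\beta E_e}/Z_i$ and $\mathcal E(y)=\sum_ec_e(\nabla y)^2$. Suppose that $\dot y=L_sy$ and $|y|\le a$ from time $t'$ onwards. We have $\dot c_e\le-\dot\beta Bc_e$ and $\mathcal E^2\le\|y\|_\mu^2\|L_sy\|_\mu^2$. Therefore
\[
\dot{\mathcal E}\le-\dot\beta B\,\mathcal E-2\|L_sy\|_\mu^2\le-\dot\beta B\,\mathcal E-\frac{2\mathcal E^2}{e^\Lambda a^2}.
\]
Integrating the resulting inequality for $e^{-\beta B}/\mathcal E$ gives, at time $t_w$,
\begin{equation}
\mathcal E(y)\le\frac{e^\Lambda a^2}{2\int_{t'}^{t_w}e^{B[\beta_f-\beta(s)]}ds}. \label{decay}
\end{equation}

Let $v$ solve $\dot v=L_sv$ with $v=\psi$ at $t_1$. Comparison gives $e^{-\Lambda}\le v\le1$ and $e^{-\delta E_m}v\le\psi\le v$. Apply eq.~(\ref{decay}) to $v-1$ with $t'=t_1$, $a=\Lambda$, and to $\psi-v$ with $t'=0$, $a=\delta E_m$. The result follows because $\sqrt{\mathcal E}$ is a seminorm and $\sigma=\sum_ec_e\nabla\psi\,\nabla\ln\psi\le e^\Lambda\mathcal E(\psi)$.
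\end{proof}

Only the last stretch of the protocol enters eq.~(\ref{cool}). If that stretch is narrow and slow enough, $t_w\sigma$ is small up to any prescribed age, whatever the speed at $T_g$. For $B>0$ the gain exceeds a simple delay. At constant $\dot\beta$ the stretch lasts $\delta/\dot\beta$, whereas $t_\delta=(e^{B\delta}-1)/(B\dot\beta)$. This is a reduced time of the kind introduced in ref.~\cite{Nara}. The next section shows that a slow passage through $T_g$ gives no such guarantee.

The choice $t_1=0$ completes Theorem~\ref{tmacro}. Put $\Gamma=\frac12\sum\Lambda^2e^{2\Lambda}$, with the sum over regions. Then $\sigma\le\Gamma/t_w$. In each region $\ln(p_0/\pi)$ varies by at most $\Lambda$, so the relative entropy of $p_0$ is at most $\Lambda^2/8$, and $F\le\Gamma/4$. For $D>0$, eq.~(\ref{teff}) yields at every age
\begin{equation}
\frac{\Te}T\le2+\frac{d^2\Gamma}{D}\,\frac\tau{t_w}\Big(1+\frac14\sqrt{\frac{\kappa\tau}{t_w}}\Big)^2. \label{envelope}
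\end{equation}
For a constant loss and $\kappa\tau\lesssim t_w$, the dependence $1/(\omega t_w)$ of eq.~(\ref{law}) is thus an upper envelope.

\section{$\Te$ of two-level systems}

Consider two states with $A(1)=0$, $A(2)=a>0$ and saddle value $A_e$. Put $\eta=j/n$, so that $\sigma=2n\eta\,{\rm artanh}\,\eta$. Averaging with the mirror image $A\to-A$ makes the mean polarization vanish and leaves $N$, $D$, $K$ and $\sigma$ unchanged. For $f=1$ and $\tau\to0$, eqs.~(\ref{N}) and (\ref{D}) give
\begin{equation}
N\simeq n\tau a^2,\qquad X\to1+\eta\,(2A_e/a-1).
\end{equation}
In this limit the terms in $\tau/t_w$ are negligible compared with $\sqrt\Sigma$.

\emph{Theorem~\ref{tflat}.} Take $A_e=0$. Then $1-X=\eta$, $K\simeq1/(n\tau)$ and $K\Sigma/2\to\eta\,{\rm artanh}\,\eta$. Letting $\eta\to0$ shows that the factor $3$ in eq.~(\ref{flat}) cannot be replaced by a number below $1$. With a fixed initial bias and relaxation rate $1/t$, both $F$ and $1-X$ are of order one on $[t,2t]$, while $K$ is of order $t/\tau$. The growth in eq.~(\ref{growth}) is therefore optimal.

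\emph{Theorem~\ref{tmacro}.} Take $A_e=a-d$. The ratio of the two sides of eq.~(\ref{macro}) tends to $(1-a/2d)^2\eta/{\rm artanh}\,\eta$. Let $a$ and $\eta$ tend to zero with $1-X=\eta(2d/a-1)$ fixed. The ratio tends to $1$, so the leading constant is optimal at every $X\ne1$. In the same limit $\Sigma\av{Y^4}/N^2\to0$. Thus $R$ cannot be replaced by $|Y|$ in Theorem~\ref{tflat}: brief spikes must be counted.

\emph{Theorem~\ref{tquiet}.} Take $h>0$, $hA_e=\ell$ and $a<A_e$. The left side of eq.~(\ref{ft}) is asymptotic to $\tau e^\ell(1+e^{-ha})(\sqrt\alpha-\sqrt{\alpha'})^2$. Its ratio to the right side tends to $1$ as $a,\eta\to0$. The factor $e^\ell/2$ is optimal for every $\ell>0$.

\emph{Theorem~\ref{tcool}.} Let state $1$ lie an energy $E_m$ above state $2$, and take $A_e=0$. The population of state $1$ is $q=q_f+(q_0-q_f)e^{-ks}$, where $k$ is the relaxation rate at $\beta_f$. Suppose the cooling ends with a sudden step $\delta$ in $\beta$. However slow it was before, $q_0$ is at least the equilibrium population at $\beta_f-\delta$, so $q_0-q_f\ge q_f(1-q_f)\delta E_m$. Since $\ln(\alpha/\alpha')\ge4(q-q_f)$, the choice $k=1/t_w$ gives
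\[
\sqrt{t_w\sigma}\ge\gamma,\qquad 1-X\ge\tanh\gamma,\qquad \gamma=2e^{-1}q_f(1-q_f)\,\delta E_m .
\]
A term linear in $\delta$ is therefore needed in eq.~(\ref{cool}), and no slowing of the earlier history removes the violation.

\emph{Eq.~(\ref{envelope}).} Keep $A_e=0$, and take a smooth window vanishing at its ends. Put $f_k(s)=k\int_s^\infty f(r)e^{-k(r-s)}dr$. Then $u(1)=a(1-q_f)f_k$ and $u(2)=-aq_ff_k$. Eqs.~(\ref{D}) and (\ref{id}) become
\[
D=a^2\!\int kq_f(1-q)f(f-f_k)\,ds,\qquad
N-2D=a^2\!\int k(q-q_f)f(f-2q_ff_k)\,ds .
\]
Add independent systems with rates distributed as $dk/k$, the classical description of a glass by two-level systems \cite{HF}. Both integrals over $k$ converge when the cutoffs are removed. Use $|f_k|\le k\tau\max|f|$ in the terms containing $q-q_f$, and
\[
\int_0^\infty dk\int f(f-f_k)\,ds=\frac\pi2\,\bar\omega\int f^2ds,\qquad
\bar\omega=\frac{\int|\omega||\hat f|^2d\omega}{\int|\hat f|^2d\omega},
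\]
in the remaining one. The result is
\begin{equation}
\frac{\Te}T=1+\frac{q_0-q_f}{\pi q_f(1-q_f)}\,\frac{1+O(\tau/t_w)}{\bar\omega\,t_w}.
\end{equation}
This has the form of eq.~(\ref{law}), so the dependence on frequency and age in eq.~(\ref{envelope}) is attained. As in polycarbonate, the response is almost stationary and the excess is in the noise.

\section{Discussion and conclusions}

For Markov jump dynamics with detailed balance we have shown the following.

\begin{itemize}
\item A violation of the FDT that persists at $\omega t_w\gg1$ forces the flatness of the excursions to grow at least as $\omega t_w/F$.
\item Records without bursts obey the equilibrium fluctuation theorem, with an optimal error set by the zero-field entropy production.
\item For independent Arrhenius regions with constant loss, $\Te/T$ grows at most as $1/(\omega t_w)$, and this dependence is attained.
\item A slow approach to the final temperature suppresses the dissipation that a violation requires. A slow passage through $T_g$ alone does not.
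\end{itemize}

Theorem~\ref{tmacro} can be tested by combining noise measurements with calorimetry. The fits of ref.~\cite{BC} at 333\,K allow a rough estimate, in which we extend them over the whole band of a rectangular window with $\tau=5$\,s. They give a capacitance $C=21.5$\,nF, a loss $C''\simeq16$\,pF and $\omega_0/2\pi\simeq10^4/t_w$. The charge variance is then $2k_BT(C+C_x)$, with $C_x=\omega_0\tau C''$. We integrate eq.~(\ref{macro}) from $10^3$ to $10^4$\,s, with $\kappa\simeq1$, and convert charge to dipole moment with the film thickness of $125\,\mu$m. This gives $d^2F\gtrsim10^{24}$\,debye$^2$. The sample has about $6\times10^{22}$ repeat units. Independent molecular flips with $d\simeq2$\,debye would have to release about $4k_BT$ per unit. A release of $0.2k_BT$ per unit would require $d\gtrsim10$\,debye.

The results have definite limits. Theorems~\ref{tflat} and \ref{tquiet} allow arbitrary interactions, but they contain the dissipation of the whole system. They are informative for a mesoscopic sample or for one independent region. A sum of many intermittent regions can be almost Gaussian, so the theorems do not explain why single bursts were visible in a macroscopic capacitor. We have not treated inertia or a local probe in an infinite interacting medium, both of which ref.~\cite{CDK} covers. The best value of the leading constant in eq.~(\ref{flat}) lies between $1$ and $3$ and remains open, and the factor $e^\Lambda$ in eq.~(\ref{cool}) is not claimed to be optimal.

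\appendix
\section*{Appendix: A fourth-moment inequality}

\begin{lemma}\label{lmart}
For the martingale (\ref{M}), with values $m$ and $m'$ before and after a jump,
\[
\Big\langle\sum_{\rm jumps}\Big(b-\frac{m+m'}2\Big)^2(m'-m)^2\Big\rangle\le\frac94\av{R^4}.
\]
\end{lemma}

\begin{proof}
Write $\Delta=m'-m$, $Q=\sum\Delta^2$ and $\mathcal S[\Phi]=\av{\sum\Delta^2\Phi}$, with sums over the jumps in the window. All moments are finite because the rates and the jumps are bounded.

First, $m'^4-m^4-4m^3\Delta=\Delta^2\Phi_1$ with $\Phi_1=m'^2+2mm'+3m^2$. The martingale has finite variation, and $\int M_{s^-}^3dM_s$ has mean zero. The change of variables formula therefore gives
\begin{equation}
\mathcal S[\Phi_1]=\av{Y^4}-\av{M_{t_w}^4}\le\av{R^4}. \label{a1}
\end{equation}

The second step adapts the energy argument for martingales \cite{Garsia}. The numbers $0$, $b$ and $Y$ lie in an interval of length $R$, so
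\[
Y^2-Yb+b^2=\tfrac12\big[Y^2+b^2+(Y-b)^2\big]\le R^2 .
\]
Given the past up to and including the jump, the left side has mean $m'^2-m'b+b^2$ plus the expected sum of all later $\Delta^2$. Multiply by $\Delta^2$, sum over the jumps and average. The pairs of distinct jumps contribute $\frac12\av{Q^2-\sum\Delta^4}$. With $\Phi_2=m'^2-m'b+b^2-\Delta^2/2$ we obtain
\begin{equation}
\mathcal S[\Phi_2]\le\av{R^2Q-Q^2/2}\le\tfrac12\av{R^4}. \label{a2}
\end{equation}

Finally, direct expansion shows that
\begin{multline*}
\frac32(\Phi_1+\Phi_2)-\Big(b-\frac{m+m'}2\Big)^2\\
=\frac12\Big(b+m-\frac{m'}2\Big)^2+3\Big(m+\frac{3m'}4\Big)^2+\frac3{16}m'^2\ \ge0 .
\end{multline*}
Applying $\mathcal S$ and using eqs.~(\ref{a1}) and (\ref{a2}) gives the constant $\frac32(1+\frac12)=\frac94$.
\end{proof}

\end{document}
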